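\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Mbar}{{\overline{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Undecidability with good reduction]{Undecidability of rational points on varieties with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and $p$ a prime.
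From any $k$-variety $V$ we build a smooth projective scheme over
$\OO_k[1/p]$ that has a section if and only if $V$ has a $k$-point.
For $k=\Q(\sqrt7)$, no prime needs to be inverted.
Consequently, no algorithm decides whether a smooth projective scheme over
$\Z[\sqrt7]$ has a section.
The same is true over $\Z[1/p]$, even in bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\subsection{Background}

Hilbert's tenth problem over a number field $k$ asks for an algorithm
that decides whether a $k$-variety has a $k$-point.
A negative answer for $k=\Q$ was obtained recently by OpenAI~\cite{OAI}.
Bhargava and Burungale then showed that $\Z$ is diophantine in
$\Q$~\cite{BB1} and in every totally real number field~\cite{BB2}.
Poonen~\cite{Poonen2009} had proved earlier that the problem
becomes no easier if one considers only smooth projective varieties.

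These results give no control over the primes of bad reduction,
and fixing those primes is a severe restriction.
It leaves only finitely many curves of each genus $g\ge2$~\cite{Faltings},
and over $\Z$ it leaves no nonzero abelian scheme at all~\cite{Fontaine}.
It also takes away the usual tools for making smooth varieties,
since a general hypersurface section or a resolution in characteristic~$0$
may have new bad primes.
Poonen asked whether every nonempty smooth proper $\Z$-scheme has a section,
and Buzzard answered with the quadric of the $E_8$ lattice,
which has no real point~\cite{MO1};
Dalawat then asked about the Hasse principle for such schemes~\cite{MO2}.
We address the corresponding decision problem:
if $R$ is a fixed ring of $S$-integers,
is there an algorithm that decides whether a smooth projective $R$-scheme
has a section?

\subsection{Our result}

Let $R$ be the ring of $S$-integers of $k$,
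where $S$ is a finite, possibly empty, set of primes.
Assume one of the following:
\begin{enumerate}
\item[(A)] Some rational prime $p$ is invertible in $R$.
\item[(B)] The field $k$ has at least two real places,
and there exists $b\in R^\times$ with $1+16b\in R^\times$.
\end{enumerate}
Condition (B) holds for $R=\OO_k$ whenever $k$ is a totally real field
containing $\sqrt7$ or $\sqrt{65}$:
take $b=-8+3\sqrt7$ or $b=8+\sqrt{65}$, so that $1+16b=\mp b^2$.

We show that any $k$-variety $V$ can be converted effectively into a
smooth projective $R$-scheme $X$ such that $X(R)$ is nonempty
exactly when $V(k)$ is (Theorem~\ref{T:main}).
So the decision problem for $R$ is equivalent to
Hilbert's tenth problem over $k$.
In particular, it is undecidable for $\Z[\sqrt7]$ and for every $\Z[1/p]$
(Theorem~\ref{T:undecidable}).
Over $\Z[1/p]$ it stays undecidable when the dimension is bounded
(Theorem~\ref{T:bounded}).

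We make no attempt to improve the reduction of $V$.
Instead we place a copy of the problem inside a space that has good reduction,
and then remove all other rational points.
There are three steps.
\begin{enumerate}
\item[(i)] Express the existence of a $k$-point on $V$ by a system of equations
$c_\alpha=2$ on $\Mbar_{0,n}$, where each $c_\alpha$ is a cross-ratio.
\item[(ii)] Find one projective morphism $Y\to\PP^1_R$,
log smooth with respect to $\{0,1,\infty\}$,
such that the image of $Y(k)$ is $\{2\}$.
\item[(iii)] Pull $Y$ back by each $c_\alpha$, take the fiber product,
and resolve its singularities.
\end{enumerate}
The singularities in (iii) are toric, so they can be resolved over $R$.
They do not depend on the shape of the locus defined in~(i),
because that locus plays no part in the geometry.
Only the rational points detect it.

\subsection{Commentary}

Step (i) is a variant of von Staudt's constructions,
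as used in the universality theorems of Mn\"ev~\cite{Mnev}
and Vakil~\cite{Vakil}.
The technique of pulling back by a map to $\PP^1$ that sends all
rational points to a single value is taken from \cite[\S7]{Poonen2010}.
Under (A), a twisted Fermat curve provides such a map.

Under (B), Fermat curves may have bad reduction, and we replace them by
genus~$1$ fibrations with multiple fibers.
These leave only finitely many possible values,
by the argument of Darmon and Granville~\cite{DG}.
We do not know those values, and the degenerate values $0,1,\infty$ survive.
The remedy is to mark all the nondegenerate values at once,
and to use sign conditions at two real places to force the marked points
to be distinct and correctly ordered.
The sign conditions come from forms like Buzzard's;
quadric bundles were used to play two real places against each other
in~\cite{CTPS}.

Theorem~\ref{T:main} is independent of the recent work on
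Hilbert's tenth problem, which enters only in Section~\ref{S:no algorithm}.
We do not settle the case $R=\Z$.

\subsection{Outline of the paper}

After fixing notation in Section~\ref{S:notation},
we collect facts from logarithmic geometry in Section~\ref{S:log}.
Step (iii) is carried out in Section~\ref{S:filters}.
Sections \ref{S:A} and~\ref{S:B} carry out step (ii) under (A) and (B),
and Section~\ref{S:harmonic} prepares step~(i).
The pieces are assembled in Section~\ref{S:construction},
and the undecidability results are deduced in Section~\ref{S:no algorithm}.

\section{Notation}\label{S:notation}

Throughout, $k$ is a number field and $R$ is a ring of $S$-integers in $k$.
A \defi{variety} is a separated scheme of finite type over a field.
Smooth schemes need not be connected.
If $X$ is projective over $R$, then $X(R)=X(k)$.
For $m\ge1$, let $k(m)$ be the group of $a\in k^\times$ whose valuation
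at every prime of $R$ is divisible by $m$.
The group $k(m)/k^{\times m}$ is finite.

We normalize the cross-ratio as
\[
 [a,b,c,d]:=\frac{(d-b)(c-a)}{(d-a)(c-b)},
\]
so that $[\infty,0,1,d]=d$.
Let $I$ be a finite set containing three indices named $\infty,0,1$.
Let $\Mbar_I$ be the moduli space over $R$ of stable genus~$0$ curves
with points marked by $I$.
It is smooth and projective over $R$,
and its boundary is a relative normal crossings divisor~\cite{Knudsen}.
The boundary components $D_J$ correspond to the partitions $I=J\sqcup(I-J)$
into parts of size at least~$2$.

A \defi{quadruple} is an ordered list $\alpha$ of four distinct indices.
Forgetting the other points defines the cross-ratio morphism
$c_\alpha\colon\Mbar_I\to\PP^1$.
The \defi{coordinates} of $z\in\Mbar_I(k)$ are
$z_\infty:=\infty$, $z_0:=0$, $z_1:=1$,
and $z_i:=c_{(\infty,0,1,i)}(z)$ for the other indices $i$.
A \defi{tuple} is an element $(z_i)$ of $\PP^1(k)^I$ with
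$(z_\infty,z_0,z_1)=(\infty,0,1)$.

\section{Log smooth schemes}\label{S:log}

All log schemes are fine and saturated, with log structures on the \'etale site,
and their fiber products are formed in that category.
Such a fiber product is finite over the ordinary one.
We give $\Spec R$ the trivial log structure.
The \defi{interior} $Z^\circ$ of a log scheme $Z$ is the open subscheme
on which the log structure is trivial.
We use the following facts \cite{Kato1989,Kato1994,Niziol}.
\begin{enumerate}
\item[(L1)] Log smoothness is preserved by composition and base change.
If $Z\to B$ is log smooth, then $Z^\circ\to B^\circ$ is smooth.
\item[(L2)] A smooth $R$-scheme with a relative normal crossings divisor
is log smooth over $R$.
A log smooth $R$-scheme is log regular, and its interior is dense.
\item[(L3)] A morphism $f\colon Z\to B$ between log smooth $R$-schemes
is log smooth if the map $f^*\Omega^1_{B/R}\to\Omega^1_{Z/R}$ of
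log differentials is locally split injective
\cite[Proposition~3.12]{Kato1989}.
\item[(L4)] A log blow-up is projective and log \'etale,
and is an isomorphism over the interior.
\end{enumerate}

\begin{lemma}\label{L:resolution}
Let $Z$ be projective and log smooth over $R$.
Then there exist a smooth projective $R$-scheme $X$ and a morphism $X\to Z$
that identifies a dense open subscheme of $X$ with $Z^\circ$.
\end{lemma}

\begin{proof}
A noetherian log regular scheme has a log blow-up $X$ whose underlying scheme
is regular \cite[Theorem~5.10]{Niziol};
equivalently, the characteristic monoids of $X$ are free
\cite[Lemma~5.2]{Niziol}.
By (L4), $X$ is projective and log smooth over $R$.
Since the monoids are free,
$X$ is \'etale locally smooth over an affine space over $R$.
\end{proof}

Let $\bP$ be $\PP^1_R$ with the log structure given by $\{0,1,\infty\}$.
Let $\bG$ be $\PP^1_R$ with the one given by $\{0,\infty\}$.
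By (L3), a log morphism $y\colon Z\to\bG$ from a log smooth $R$-scheme
is log smooth if $\dlog y$ vanishes nowhere.
Give $\Mbar_I$ the log structure of its boundary.
Forgetting a marked point is a log smooth morphism~\cite{FKato},
so each $c_\alpha\colon\Mbar_I\to\bP$ is log smooth.

\section{Filters}\label{S:filters}

A \defi{filter} is a projective log smooth morphism $y\colon Y\to\bP$.
Define
\[
 \im Y:=y(Y(k)) \qquad\text{and}\qquad \im^\circ Y:=y(Y^\circ(k)).
\]
A projective log smooth morphism to $\bG$ yields a filter by base change
along $\bP\to\bG$.
This leaves the underlying scheme unchanged
and removes the fiber above $1$ from the interior.
For $t\in k-\{0,1\}$, a \defi{selector for $t$} is a filter with
$\im Y=\im^\circ Y=\{t\}$.

A \defi{system} on $I$ is a finite list of pairs $(\alpha_j,Y_j)$,
each consisting of a quadruple and a filter.
A point $z\in\Mbar_I(k)$ \defi{passes} if
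$c_{\alpha_j}(z)\in\im Y_j$ for all $j$.
A tuple \defi{passes strictly} if, for all $j$,
its four entries indexed by $\alpha_j$ are distinct
and their cross-ratio lies in $\im^\circ Y_j$.

Given a system, let $Z$ be the fiber product over $\Mbar_I$
of the pullbacks $c_{\alpha_j}^*Y_j$.
Then $Z\to\Mbar_I$ is projective and log smooth,
and $Z^\circ$ is the ordinary fiber product of the interiors.
Every $k$-point of $Z$ lies above a point that passes.

\begin{lemma}\label{L:new selector}
Fix a system, an index $i\ne\infty,0,1$, and $t\in k-\{0,1\}$.
Suppose that every point that passes satisfies $z_i=t$,
and that some tuple with distinct entries passes strictly.
Then there is a selector for $t$.
\end{lemma}

\begin{proof}
Compose $Z\to\Mbar_I$ with $c_{(\infty,0,1,i)}$.
The result is a filter with $\im Z\subseteq\{t\}$,
and the given tuple lifts to $Z^\circ(k)$.
\end{proof}

\begin{proposition}\label{P:smooth model}
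For each system there is a smooth projective $R$-scheme $X$,
with $X_k$ birational to $Z^\circ_k$, such that
\[
 \text{some tuple passes strictly}
 \implies X(k)\ne\emptyset
 \implies \text{some point passes}.
\]
One can compute such an $X$ from the system.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:resolution} to $Z$.
The morphism $X\to Z$ gives the second implication.

Let $U\subseteq(\PP^1_k)^{\#I-3}$ be the open set of tuples whose entries
indexed by $\alpha_j$ are distinct for each $j$.
Let $N\to U$ be the fiber product of the pullbacks of the $Y_j^\circ$.
This morphism is smooth by (L1).
Hence $N$ is a smooth variety,
and the part of $N$ above the tuples with all entries distinct is dense.
That part is $Z_k^\circ$.
A tuple that passes strictly lifts to $N(k)$.
The Lang--Nishimura lemma~\cite{Nishimura} says that a rational map
from a variety with a smooth $k$-point to a proper variety
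forces the latter to have a $k$-point.
This gives the first implication.

By the same lemma, we may replace $X$ by any smooth projective $R$-scheme
whose generic fiber is birational to the explicit variety $Z_k^\circ$.
To find one, enumerate projective $R$-schemes together with pairs of
rational maps to and from $Z_k^\circ$,
and stop when the scheme is smooth over $R$ and the maps are mutually inverse.
Both conditions can be tested, and the search ends because $X$ exists.
\end{proof}

Points on the boundary will be handled with the next lemma.

\begin{lemma}\label{L:closed}
Let $z\in\Mbar_I(k)$ and $t\in k-\{0,1\}$, and suppose that $c_\alpha(z)=t$.
Let $a,b,c,d\in\PP^1(k)$ be the coordinates of $z$ indexed by $\alpha$.
Then
\begin{equation}\label{E:closed}
 (d-b)(c-a)=t\,(d-a)(c-b),
\end{equation}
read as a multihomogeneous equation on $(\PP^1)^4$.
In particular, if $a=\infty$ and two of $b,c,d$ are finite,
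then so is the third, and $d=(1-t)b+tc$.
\end{lemma}

\begin{proof}
With $t$ as a fifth variable, \eqref{E:closed} defines a closed subset of
$(\PP^1)^5$.
It contains the image of the interior of $\Mbar_I$,
hence the image of all of $\Mbar_I$.
For $a=\infty$ the equation is the multihomogenization of $d=(1-t)b+tc$,
in which all three coefficients are nonzero.
\end{proof}

\begin{lemma}\label{L:convert}
If there is a selector for some $t$, then there is a selector for $2$.
\end{lemma}

\begin{proof}
If $t=1/2$, compose with the automorphism $\tau\mapsto1/\tau$ of $\bP$.
Otherwise let $I=\{\infty,0,1,i,j,l\}$, and attach the given selector to
\[
 (\infty,0,i,1),\qquad(\infty,j,0,1),\qquad(\infty,j,i,l).
\]
By Lemma~\ref{L:closed}, a point that passes has
$z_i=1/t$, $z_j=1/(1-t)$, and $z_l=2$.
These values form a tuple with distinct entries that passes strictly,
so Lemma~\ref{L:new selector} applies.
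\end{proof}

\section{Selectors when a prime is inverted}\label{S:A}

In this section, $p$ is a rational prime that is invertible in $R$.

\begin{lemma}\label{L:Fermat}
If $k$ contains a primitive $p$th root of unity $\zeta$,
then there is a selector for $\zeta$.
\end{lemma}

\begin{proof}
For each power $m$ of $p$, let $T_m\subset\PP^2_R$ be the curve
\[
 \zeta x_0^m+(1-\zeta)x_1^m=x_2^m,
\]
with the log structure given by $x_0x_1x_2=0$.
Since $m$, $\zeta$, and $1-\zeta$ are units, $T_m$ is smooth over $R$
and the morphism $\zeta x_0^m/x_2^m\colon T_m\to\bP$ is log \'etale.
The point $(1:1:1)$ shows that $\zeta\in\im^\circ T_m$.
The sets $\im T_m$ decrease as $m$ grows,
and they are finite for $m\ge4$ by Faltings' theorem~\cite{Faltings}.
So it is enough to prove that any $\tau$ in their intersection equals $\zeta$.

An element of $k^\times$ that is an $m$th power for all these $m$
is a root of unity of order prime to $p$.
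If $\tau$ were $0$, $1$, or $\infty$, this would apply to
$1-\zeta$, $\zeta$, or $(\zeta-1)/\zeta$, respectively.
That is impossible, since $\zeta$ has order $p$ and $1-\zeta$ lies in
each prime $\mathfrak p$ of $\OO_k$ above $p$.
Hence it applies to $\eta:=\tau/\zeta$ and to $(1-\tau)/(1-\zeta)$.
Then $1-\zeta\eta\in\mathfrak p$, so $\eta\equiv1\pmod{\mathfrak p}$,
and therefore $\eta=1$.
\end{proof}

\begin{proposition}\label{P:A}
Under \textup{(A)}, there is a selector for $2$.
\end{proposition}

\begin{proof}
Let $k'=k(\zeta)$, and let $R'$ be the integral closure of $R$ in $k'$.
Then $R'$ is a finite \'etale Galois extension of $R$.
Lemmas \ref{L:Fermat} and~\ref{L:convert} give a selector $Y'$ for $2$
over $R'$.
The fiber product over $\bP_{R'}$ of the Galois conjugates of $Y'$
is projective and carries a descent datum,
so it descends to a filter $Y$ over $R$.
A $k$-point of $Y$ yields a $k'$-point of $Y'$ with the same image,
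so $\im Y\subseteq\{2\}$.
The fiber of $Y^\circ_k$ above $2$ is the Weil restriction of the fiber of
$(Y')^\circ_{k'}$ above $2$, so it has a $k$-point.
\end{proof}

\section{Selectors from two real places}\label{S:B}

We first construct a filter that tests valuations,
and then one that tests signs.
In the first lemma, $m$ need not be invertible in $R$.

\begin{lemma}\label{L:Kummer}
Suppose that $\mu_m$ is a closed subgroup scheme of an elliptic curve $A$
over $R$.
Then for each $\sigma\in k(m)-\{1\}$ there is a filter $K_\sigma$ with
\[
 \sigma\in\im^\circ K_\sigma
 \qquad\text{and}\qquad
 \im K_\sigma\subseteq k(m)\cup\{0,\infty\}.
\]
\end{lemma}

\begin{proof}
Write $\sigma R=\mathfrak a^m$.
Let $\lambda$ be the coordinate on $\PP^1_k$.
Extend $\PP^1_k$ to the $\PP^1$-bundle $C$ over $R$ that has coordinate
$a\lambda$ wherever $a$ generates $\mathfrak a$.
Let $\mu_m$ act on $C$ by scaling and on $A$ by translation.
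Then $K:=(C\times A)/\mu_m$ is a $\PP^1$-bundle over the elliptic curve
$A':=A/\mu_m$.
Give $K$ the log structure of the two sections $\lambda=0,\infty$.
The function $\sigma\lambda^m$ descends to a morphism $y\colon K\to\bG$.

Zariski locally on $A'$, the $\mu_m$-torsor $A\to A'$ is given by $w^m=g$
for a unit $g$.
Then $s:=a\lambda/w$ is a fiber coordinate on $K$, and
\begin{equation}\label{E:multiple fiber}
 y=(\sigma/a^m)\,g\,s^m,
\end{equation}
where $\sigma/a^m$ is a unit on the base.
Thus $\dlog y=\dlog g+m\dlog s$.
Where $m$ is invertible, this is nonzero because of its second term.
Where $m$ vanishes, $dg$ is nonzero, by the Jacobian criterion applied to
the smooth scheme $w^m=g$.
So $y$ is log smooth, and it defines a filter $K_\sigma$.

Each $k$-point of $A'$ extends to an $R$-point,
so \eqref{E:multiple fiber} gives the bound on $\im K_\sigma$.
The point given by $\lambda=1$ and the origin of $A$ maps to $\sigma$.
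\end{proof}

\begin{lemma}\label{L:sign}
For each embedding $\rho\colon k\to\R$ and each $\epsilon=\pm1$,
there is a filter $Q_{\rho,\epsilon}$ with
\[
 \{\tau\in k-\{1\}:\epsilon\rho(\tau)>0\}\subseteq\im^\circ Q_{\rho,\epsilon}
 \quad\text{and}\quad
 \im Q_{\rho,\epsilon}\subseteq
 \{\tau\in k:\epsilon\rho(\tau)\ge0\}\cup\{\infty\}.
\]
\end{lemma}

\begin{proof}
The real quadratic spaces of signatures $(8,0)$ and $(4,4)$
have the same discriminant and Hasse invariant.
So there is an $8$-dimensional quadratic space over $k$
that is positive definite at $\rho$ and hyperbolic at every other place
\cite[72:1]{OMeara}.
Call its form $q$.
Choose in it an $R$-lattice $\Lambda$ such that, on each completion of $\Lambda$,
the form $q$ is $x_1x_2+\dots+x_7x_8$ in some basis \cite[81:14]{OMeara}.

Blow up the origin in the projective closure of the vector bundle $\Lambda$.
The result is a $\PP^1$-bundle over the space of lines in $\Lambda$.
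Its zero section, its section at infinity,
and the preimage of the smooth quadric $q=0$
form a relative normal crossings divisor.
Above a chart $x_1\ne0$ we have $q=s^2q_0$,
where $s=x_1$ is a fiber coordinate and $q_0=q(1,x_2/x_1,\dots,x_8/x_1)$.

We claim that $\dlog q=2\dlog s+\dlog q_0$ vanishes nowhere.
This is clear away from characteristic $2$, and at points where $q_0=0$.
In characteristic $2$, the vanishing of $dq_0$ together with Euler's identity
would make all eight partial derivatives of $q$ vanish at a nonzero vector,
which is impossible.
This proves the claim.

The divisor of $q$ is supported on the boundary,
so $\epsilon q$ becomes a morphism to $\bG$ after a log blow-up.
It is log smooth by the claim and (L4).
The second inclusion holds because $q$ is positive definite at $\rho$:
above a value in $k^\times$, the fiber is the projective closure of an affine
quadric $\epsilon q=\tau$, modified only above the locus $q_0=0$,
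and that locus has no $\rho$-real points.
The first inclusion is the Hasse--Minkowski theorem.
\end{proof}

\begin{lemma}\label{L:b}
Under \textup{(B)}, some elliptic curve over $R$ contains $\mu_4$, and the set
\[
 \Sigma:=\{\tau\in k-\{0,1\}:\tau\in k(4)\text{ and }1-\tau\in k(4)\}
\]
is finite and nonempty.
\end{lemma}

\begin{proof}
The curve $E\colon y^2+xy-by=x^3-bx^2$ has discriminant $b^4(1+16b)$,
so it is an elliptic curve over $R$.
For $P=(0,0)$ we have $2P=(b,0)=-2P$, so $P$ has order $4$ in every fiber.
Thus $P$ generates a constant closed subgroup scheme $\Z/4\Z$.
The isogeny dual to $E\to E/\langle P\rangle$ has kernel $\mu_4$.

The set $\Sigma$ contains $-16b$.
Each element of $\Sigma$ comes from a $k$-point on a genus~$3$ curve
$ux_0^4+u'x_1^4=x_2^4$, where $u$ and $u'$ belong to a fixed set of
representatives for $k(4)/k^{\times4}$.
So $\Sigma$ is finite by~\cite{Faltings}.
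\end{proof}

\begin{proposition}\label{P:B}
Under \textup{(B)}, there is a selector for $2$.
\end{proposition}

\begin{proof}
Fix distinct real embeddings $\rho_1$ and $\rho_2$.
Let $I_0:=\{\infty,0,1\}\cup\Sigma$.
Call a connected component of $\PP^1(\R)-\rho_\nu(I_0)$ a \defi{$\rho_\nu$-gap}.
For each $\rho_1$-gap $G_1$ and each $\rho_2$-gap $G_2$,
use weak approximation to choose $x\in k$ with
$\rho_1(x)\in G_1$ and $\rho_2(x)\in G_2$.
Let $I\subset\PP^1(k)$ consist of $I_0$ and the chosen elements.
Define a system on $I$ as follows.
\begin{itemize}
\item For each $\sigma\in\Sigma$, attach $K_\sigma$ to $(\infty,0,1,\sigma)$
and $K_{1-\sigma}$ to $(\infty,1,0,\sigma)$, with $m=4$.
\item For each quadruple $\alpha$ and each $\nu\in\{1,2\}$,
attach $Q_{\rho_\nu,\epsilon}$ to $\alpha$, where $\epsilon$ is the sign
under $\rho_\nu$ of the cross-ratio of the four points of $\alpha$.
\end{itemize}
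The tuple given by $z_i=i$ has distinct entries and passes strictly.
Now let $z\in\Mbar_I(k)$ be any point that passes.

{\em If $z\in D_J$, then $J$ is consecutive in both of the cyclic orders
that $\rho_1$ and $\rho_2$ put on $I$.}
Otherwise, for some $\nu$, there are $i,i'\in J$ that separate
two elements $j,j'\in I-J$ on the circle.
Then $\rho_\nu([i,i',j,j'])<0$.
But $c_{(i,i',j,j')}$ equals $1$ on $D_J$,
and $1\notin\im Q_{\rho_\nu,-1}$.

{\em The coordinates $z_i$ for $i\in I_0$ are distinct.}
Otherwise the image of $z$ in $\Mbar_{I_0}$ lies on the boundary,
so $z\in D_J$ for some $J$ such that $J$ and $I-J$
each contain at least two elements of $I_0$.
Since $J$ is consecutive for $\rho_1$,
it contains all the elements of $I$ lying in some $\rho_1$-gap.
Since $I-J$ is consecutive for $\rho_2$,
it contains all those lying in some $\rho_2$-gap.
The element chosen for this pair of gaps lies in both $J$ and $I-J$,
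a contradiction.

{\em We have $z_\sigma=\sigma$ for all $\sigma\in\Sigma$.}
Since $z_\sigma\ne0,1,\infty$,
the filters $K_\sigma$ and $K_{1-\sigma}$ give $z_\sigma\in\Sigma$.
So $\sigma\mapsto z_\sigma$ is an injection of the finite set $\Sigma$
into itself.
For distinct $\sigma,\sigma'\in\Sigma$, the nonzero cross-ratios
$z_\sigma$ and $(z_\sigma-z_{\sigma'})/z_\sigma$
have the same signs under $\rho_1$ as $\sigma$ and $(\sigma-\sigma')/\sigma$.
Hence the injection preserves the order defined by $\rho_1$,
so it is the identity.

Lemma~\ref{L:new selector} now gives a selector for any element of $\Sigma$,
and Lemma~\ref{L:convert} gives one for~$2$.
\end{proof}

\section{Harmonic configurations}\label{S:harmonic}

For $t=2$, equation \eqref{E:closed} reads $2(ac+bd)=(a+c)(b+d)$.
We use three special cases, and call them \defi{moves}.
\begin{enumerate}
\item[(M1)] For $a=\infty$ it says $b+d=2c$.
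Two finite values among $b,c,d$ determine the third.
\item[(M2)] For $a=1$ and finite $d=-b$ it says $c=b^2$.
\item[(M3)] For finite $b=\gamma+1$ and $d=\gamma-1$ it says
$c=\gamma+1/(a-\gamma)$.
Here $a\in\PP^1(k)$ is arbitrary, and $c$ is finite unless $a=\gamma$.
\end{enumerate}
In each case the multihomogeneous equation determines the output,
even if some of the four terms coincide.

Fix an absolute value $|\cdot|$ on $k$ above $2$ and a bound $B\ge1$.
Let
\[
 \Omega:=\{x\in k^r:|x_i|\le B\text{ for all }i\}.
\]
A move applied to functions on $\Omega$ is \defi{safe}
if its four terms take distinct values at each point of $\Omega$.

\begin{lemma}\label{L:polynomials}
Let $u_1,\dots,u_r\colon\Omega\to k$ be bounded functions.
Every polynomial in the $u_i$ with coefficients in $\Z[1/2]$
can be obtained from $\infty,0,1,u_1,\dots,u_r$
by finitely many safe moves of types \textup{(M1)} and \textup{(M2)}.
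The moves can be computed from the polynomial and a bound on the $u_i$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of polynomials that can be obtained in this way.
Each of them is bounded on $\Omega$.
Move (M1) takes a midpoint or reflects one point in another,
and it is safe if its two inputs differ everywhere on $\Omega$.
In particular, $\Z[1/2]\subseteq\mathcal C$.
Below, $\gamma$ denotes an element of $\Z[1/2]$ with $|\gamma|$
sufficiently large, and $\phi,\psi\in\mathcal C$.

Let $e\in\Z[1/2]$.
Reflecting $\phi$ in $\gamma$, and the result in $\gamma+e/2$,
gives $\phi+e$, and both moves are safe.
So $\mathcal C$ is stable under translation by $\Z[1/2]$.
Apply (M1) to $\phi$ and $\psi+\gamma$, and translate back:
this shows that $(\phi+\psi)/2$ and $2\psi-\phi$ lie in $\mathcal C$.
Hence $\mathcal C$ is a $\Z[1/2]$-module.

Finally, $\phi+\gamma$ omits the values $0$ and $\pm1$,
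so (M2) safely produces $(\phi+\gamma)^2$.
Thus $\phi^2\in\mathcal C$, and by polarization $\mathcal C$ is a ring.
\end{proof}

\begin{proposition}\label{P:encoding}
Let $W\subseteq(\PP^1_\Q)^r$ be a closed subvariety with $W(k)\subseteq\Omega$.
One can compute an index set $I$, indices $i_1,\dots,i_r\in I-\{\infty,0,1\}$,
and a set $\mathcal A$ of quadruples such that the following hold.
\begin{enumerate}
\item[(i)] If $z\in\Mbar_I(k)$ and $c_\alpha(z)=2$ for all $\alpha\in\mathcal A$,
then $(z_{i_1},\dots,z_{i_r})\in W(k)$.
\item[(ii)] Each point of $W(k)$ equals $(z_{i_1},\dots,z_{i_r})$ for some tuple
in which every $\alpha\in\mathcal A$ indexes four distinct entries
with cross-ratio $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_r$ be the coordinates on $(\PP^1)^r$.
Choose distinct $\gamma_0,\dots,\gamma_r\in\Z[1/2]$ with $|\gamma_j|>B$.
Let $U_j$ be the open set where no $w_l$ equals $\gamma_j$.
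These $r+1$ sets cover $(\PP^1)^r$.
The functions
\[
 u_{jl}:=\gamma_j+\frac1{w_l-\gamma_j}\qquad(1\le l\le r)
\]
identify $U_j$ with $\Aff^r$, and they are bounded on $\Omega$.
Choose polynomials $F_{js}\in\Z[u_{j1},\dots,u_{jr}]$ that define $W\cap U_j$.

Start a list with $\infty,0,1,w_1,\dots,w_r$.
For each $j$, extend it by safe moves in three stages:
obtain $\gamma_j\pm1$ from $0$ and $1$ by (M1),
then the $u_{jl}$ by (M3),
and then the polynomials $2+F_{js}$ by Lemma~\ref{L:polynomials}.
The moves (M3) are safe because $w_l\ne\gamma_j,\gamma_j\pm1$ on $\Omega$.
Let $I$ index the list, with $i_l$ the index of $w_l$.
Let $\mathcal A$ consist of the quadruples of all the moves,
together with the quadruples indexing $(\infty,0,1,2+F_{js})$.

To prove (ii), evaluate the list at the given point.
To prove (i), let $x=(z_{i_1},\dots,z_{i_r})$, and choose $j$ with $x\in U_j$.
By Lemma~\ref{L:closed} and induction along the list,
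each coordinate of $z$ introduced in the three stages for this $j$
is finite and equals the value at $x$ of the corresponding function.
The additional quadruples then give $F_{js}(x)=0$ for all $s$.
\end{proof}

\begin{lemma}\label{L:bounded}
Let $V\subseteq\PP^N_\Q$ be a closed subvariety, with $N\ge1$.
One can compute a projective $\Q$-variety $\Gamma$ and morphisms
$\Gamma\to V$ and $\iota\colon\Gamma\to(\PP^1)^r$ such that
$\Gamma(k)\to V(k)$ is surjective,
$\iota$ is injective on geometric points,
and $\iota(\Gamma(k))\subseteq\Omega$ for $B=|2|^{-1}$.
\end{lemma}

\begin{proof}
Define $\Gamma\subseteq V\times\prod_{i<j}\PP^1$ by the equations
$b_{ij}x_i=a_{ij}x_j$, where $(a_{ij}:b_{ij})$ are the coordinates
on the factor indexed by $(i,j)$.
Then $\Gamma(k)\to V(k)$ is surjective.
The projection to $\prod\PP^1$ is injective on geometric points,
because two points $x,x'$ with the same $(a_{ij}:b_{ij})$ satisfy
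$x_ix_j'=x_jx_i'$ for all $i,j$.

Fix an integer $e>[k:\Q]$, and define $h\colon\PP^1\to(\PP^1)^3$ by
\[
 h(x)=\left(\frac1{x^e-2},\ \frac x{x^e-2},\ \frac x{x^e-6}\right).
\]
The first two coordinates determine $x$ unless $x^e=2$,
and in that case the third does.
For $x\in k$ we have $|x|^e\ne|2|$,
so $|x^e-2|=|x^e-6|=\max(|x|^e,|2|)$.
Hence all coordinates of $h(x)$ have absolute value at most $|2|^{-1}$.
Also $h(\infty)=(0,0,0)$.
Let $\iota$ be the projection followed by $h$ on each factor.
\end{proof}

\section{Construction}\label{S:construction}

To pass from arbitrary varieties to projective ones,
we use \cite[Theorem~1.3]{Poonen2009}:
if $U$ is an open subvariety of a projective $k$-variety $\overline U$,
then one can compute a projective $k$-variety and a morphism from it to
$\overline U$ whose image on $k$-points is exactly $U(k)$.

\begin{theorem}\label{T:main}
Suppose that $R$ satisfies \textup{(A)} or \textup{(B)}.
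There is an algorithm that takes a $k$-variety $V$ and returns a
smooth projective $R$-scheme $X$ such that
\[
 X(R)\ne\emptyset\iff V(k)\ne\emptyset.
\]
\end{theorem}

\begin{proof}
Fix, once and for all, a selector $Y$ for $2$;
it exists by Proposition \ref{P:A} or~\ref{P:B}.

Replacing $V$ by the disjoint union of its affine charts
and applying the result just quoted, we may assume that $V$ is projective.
Now regard $V$ as a projective $\Q$-variety.
A $\Q$-morphism $\Spec k\to V$ differs from a $k$-morphism
by an automorphism of $k$,
so this does not affect whether $V(k)$ is empty.

Apply Lemma~\ref{L:bounded}, and let $W:=\iota(\Gamma)$.
Since $\iota$ is injective on geometric points,
Galois descent gives $W(k)=\iota(\Gamma(k))$.
Thus $W(k)\subseteq\Omega$, and $W(k)$ is empty if and only if $V(k)$ is.

Take $I$ and $\mathcal A$ from Proposition~\ref{P:encoding},
and attach $Y$ to every quadruple in $\mathcal A$.
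Let $X$ be the scheme that Proposition~\ref{P:smooth model} gives
for this system.
If $W(k)\ne\emptyset$, then some tuple passes strictly,
by Proposition~\ref{P:encoding}(ii), so $X(k)\ne\emptyset$.
If $X(k)\ne\emptyset$, then some point passes,
so $W(k)\ne\emptyset$ by Proposition~\ref{P:encoding}(i).
\end{proof}

\section{No algorithm}\label{S:no algorithm}

We now use \cite[Theorem~A and Corollary~1.1]{BB2}:
if $k$ is totally real, then every recursively enumerable subset of $k$
is diophantine over $k$, and Hilbert's tenth problem over $k$ is undecidable.

\begin{theorem}\label{T:undecidable}
Suppose that $k$ is totally real and that $R$ satisfies
\textup{(A)} or \textup{(B)}.
Then no algorithm decides whether a smooth projective $R$-scheme
with geometrically connected fibers has an $R$-point.
In particular, the existence of rational points is undecidable
for varieties over $\Q(\sqrt7)$ with good reduction at every prime.
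\end{theorem}

\begin{proof}
Given $V$, compute the scheme $X$ of Theorem~\ref{T:main}
and its connected components.
A component whose generic fiber is not geometrically connected
has no $k$-point, so discard it.
The others are smooth and proper over $R$,
so all their fibers are geometrically connected.
An algorithm as in the statement would therefore decide whether
$V(k)$ is empty.
\end{proof}

\begin{theorem}\label{T:bounded}
For each prime $p$ there is an integer $d$ such that no algorithm decides
whether a smooth projective $\Z[1/p]$-scheme,
with geometrically connected fibers of dimension at most $d$, has a section.
\end{theorem}

\begin{proof}
Let $k=\Q$ and $R=\Z[1/p]$.
Choose a recursively enumerable set $D\subset\Z_{>0}$ that is not recursive.
Put $\theta_n:=p^{p^n}$ and $\Theta:=\{\theta_n:n\in D\}$.
Then $\Theta$ is diophantine over $\Q$,
so it is the image of $U(\Q)$ under a morphism $U\to\Aff^1$ with $U$ affine.
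Extend this morphism to a projective compactification of $U$,
and apply the result quoted in Section~\ref{S:construction}.
We obtain a projective variety $V$ and a morphism $\pi\colon V\to\PP^1$
with $\pi(V(\Q))=\Theta$.

Take $\Gamma$ and $\iota$ from Lemma~\ref{L:bounded},
and let $W$ be the image of $(\pi,\iota)\colon\Gamma\to(\PP^1)^{1+r}$.
Integers are $2$-adically bounded,
so Proposition~\ref{P:encoding} applies to $W$.
The first coordinates of the points of $W(\Q)$ are exactly
the elements of $\Theta$.
Attach a selector for $2$ to each quadruple in $\mathcal A$.
Nothing so far depends on $n$.

For $n\ge1$, the morphism $\lambda\mapsto\theta_n\lambda^{p^{n+1}}$
from $\bG$ to $\bG$ is finite and log \'etale over $R$.
Attach the resulting filter to $(\infty,0,1,i_1)$,
and let $X_n$ be given by Proposition~\ref{P:smooth model}.
The extra filter is finite, so $\dim X_n$ is bounded independently of $n$.
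As in the proof of Theorem~\ref{T:main},
$X_n(\Q)$ is nonempty if and only if $\theta_{n'}/\theta_n$ is a
$p^{n+1}$th power for some $n'\in D$.
The latter condition on $n'$ means $p^{n'}\equiv p^n\pmod{p^{n+1}}$,
that is, $n'=n$.
So $X_n(\Q)\ne\emptyset$ if and only if $n\in D$.
Pass to connected components as in the proof of Theorem~\ref{T:undecidable}.
\end{proof}

\begin{remark}
Total reality is used in Theorem~\ref{T:undecidable} only to know that
Hilbert's tenth problem over $k$ is undecidable.
The revised version of \cite{BB2} extends that fact to all number fields,
using the recently announced proof of the $abc$ conjecture.
With that input, Theorem~\ref{T:undecidable} holds for every $R$
satisfying (A) or~(B).
\end{remark}

\begin{remark}
One can decide whether a smooth projective geometrically integral variety
has points over all completions of $k$.
So Theorem~\ref{T:undecidable} implies that the Hasse principle fails for
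some smooth projective $\Z[\sqrt7]$-schemes,
and that no computable obstruction accounts for all such failures.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{T:main} works for any $R$ that admits a selector.
We do not know whether $\Z$ does.
The method of Section~\ref{S:B} fails there for two reasons:
$\Q$ has only one real place, and there is no elliptic curve over $\Z$.
\end{remark}

\begin{thebibliography}{CTPS16}

\bibitem[BB26a]{BB1}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
preprint, 2026, arXiv:2611.16130.

\bibitem[BB26b]{BB2}
M.~Bhargava and A.~Burungale,
\emph{Hilbert's tenth problem over totally real number fields},
preprint, December 5, 2026, arXiv:2612.08971;
revised as \emph{Hilbert's tenth problem over number fields}.
Numbering refers to the December 5 version.

\bibitem[CTPS16]{CTPS}
J.-L.~Colliot-Th\'el\`ene, A.~P\'al, and A.~N.~Skorobogatov,
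\emph{Pathologies of the Brauer--Manin obstruction},
Math. Z. \textbf{282} (2016), 799--817.

\bibitem[Dal10]{MO2}
C.~S.~Dalawat,
\emph{Smooth proper schemes over $\Z$ with points everywhere locally},
MathOverflow question, 2010.

\bibitem[DG95]{DG}
H.~Darmon and A.~Granville,
\emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$},
Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem[Fal83]{Faltings}
G.~Faltings,
\emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fon85]{Fontaine}
J.-M.~Fontaine,
\emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$},
Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[FKa00]{FKato}
F.~Kato,
\emph{Log smooth deformation and moduli of log smooth curves},
Internat. J. Math. \textbf{11} (2000), 215--232.

\bibitem[Kat89]{Kato1989}
K.~Kato,
\emph{Logarithmic structures of Fontaine--Illusie},
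Algebraic analysis, geometry, and number theory,
Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Kat94]{Kato1994}
K.~Kato,
\emph{Toric singularities},
Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem[Knu83]{Knudsen}
F.~F.~Knudsen,
\emph{The projectivity of the moduli space of stable curves, II and III},
Math. Scand. \textbf{52} (1983), 161--199 and 200--212.

\bibitem[Mn\"e88]{Mnev}
N.~E.~Mn\"ev,
\emph{The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties},
Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[Nis55]{Nishimura}
H.~Nishimura,
\emph{Some remarks on rational points},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{29} (1955), 189--192.

\bibitem[Niz06]{Niziol}
W.~Nizio\l,
\emph{Toric singularities: log-blow-ups and global resolutions},
J. Algebraic Geom. \textbf{15} (2006), 1--29.

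\bibitem[O'M63]{OMeara}
O.~T.~O'Meara,
\emph{Introduction to quadratic forms},
Springer, 1963.

\bibitem[Ope26]{OAI}
OpenAI,
\emph{Hilbert's tenth problem over the rational numbers},
preprint, 2026, \url{github.com/openai/math}.

\bibitem[Poo09a]{Poonen2009}
B.~Poonen,
\emph{Existence of rational points on smooth projective varieties},
J. Eur. Math. Soc. \textbf{11} (2009), 529--543.

\bibitem[Poo09b]{MO1}
B.~Poonen,
\emph{Smooth proper scheme over $\Z$},
MathOverflow question, 2009, with an answer by K.~Buzzard.

\bibitem[Poo10]{Poonen2010}
B.~Poonen,
\emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers},
Ann. of Math. (2) \textbf{171} (2010), 2157--2169.
Numbering refers to the preprint of June 2008.

\bibitem[Vak06]{Vakil}
R.~Vakil,
\emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces},
Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

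\end{document}
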